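\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cco}{\overline{\operatorname{co}}\,}

\begin{document}

\title[Reich's problem for convex-valued mappings]{The solution of Reich's fixed point problem for convex-valued mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions $\kappa$ for which Reich's problem has an affirmative answer for convex-valued mappings on closed convex subsets of Banach spaces. For every other $\kappa$ there is a convex-valued counterexample in $c_0$, in $\ell_1$ and, after renorming, in every nonreflexive Banach space.
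\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

For a metric space $(X,d)$, we write $CB(X)$ for the family of its nonempty closed bounded subsets. We put $\dist(x,A):=\inf_{a\in A}d(x,a)$ and, for nonempty bounded sets $A$ and $B$,
$$H(A,B):=\max\Big\{\sup_{a\in A}\dist(a,B),\ \sup_{b\in B}\dist(b,A)\Big\}.$$
The fixed point set of $T:X\to CB(X)$ is $\Fix(T):=\{x:x\in T(x)\}$. All Banach spaces are real. If $C$ is a closed convex subset of a Banach space, $CBC(C)$ stands for the convex members of $CB(C)$. The closed convex hull of $A$ is denoted by $\cco A$. Recall that
\begin{equation}\label{hull}
H(\cco A,\cco B)\le H(A,B).
\end{equation}

We shall use Nadler's theorem of 1969, together with the standard estimate supplied by its proof (see also \cite{L85}).

\begin{theorem}[\cite{N69}]\label{Nadler}
Let $(X,d)$ be complete, let $k\in[0,1)$, and let $S:X\to CB(X)$ satisfy $H(S(x),S(y))\le k\,d(x,y)$ for all $x,y\in X$. Then $\Fix(S)\neq\emptyset$ and
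$$\dist(x,\Fix(S))\le \frac{\dist(x,S(x))}{1-k}\quad\text{for all }x\in X.$$
\end{theorem}

In 1972, Reich \cite{R72} replaced the constant $k$ by a function $\kappa:(0,\infty)\to[0,1)$. He showed that a compact-valued mapping $T$ on a complete metric space has a fixed point whenever
\begin{equation}\label{RC}
H(T(x),T(y))\le\kappa(d(x,y))\,d(x,y)\quad\text{for all }x\ne y
\end{equation}
and $\limsup_{s\to t^+}\kappa(s)<1$ for every $t>0$. Two years later he asked the following.

\begin{ques}[\cite{R74}]\label{Q1}
Is the same true for mappings with closed bounded values?
\end{ques}

Affirmative answers were obtained under restrictions on $\kappa$ near zero. In 1989, Mizoguchi and Takahashi \cite{MT89} treated the case $\limsup_{s\to0^+}\kappa(s)<1$. In 1996, Daffer, Kaneko and Li \cite{DKL96} allowed $\kappa(s)\le 1-as^\sigma$ with $a>0$ and $0<\sigma<1$; see also Jachymski \cite{J95}. In 2019, Az\'e and Corvellec covered nonincreasing $\kappa$ with $(1-\kappa)^{-1}$ integrable near zero (see the account in \cite[Section 1]{Ng26}).

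In 2026, Nguyen \cite{Ng26} answered Question \ref{Q1} in the negative, for $\kappa(s)=1/(1+s)$. His mapping acts on the closed unit ball $B$ of $c_0$ by
\begin{equation}\label{Ng}
x\mapsto\{z\in B:\ |z_n-(1-\alpha_n)x_n|\ge\alpha_n\text{ for all }n\},\qquad \alpha_n=\frac1{n+1}.
\end{equation}
It avoids fixed points by cutting a gap in every coordinate, so the nonconvexity of its values is essential. This leaves undecided the convex setting, which is that of Kakutani's theorem and of most applications of multi-valued mappings.

\begin{ques}\label{Q2}
Let $C$ be a nonempty closed convex subset of a Banach space and let $T:C\to CBC(C)$ satisfy \eqref{RC}. For which $\kappa$ must $T$ have a fixed point?
\end{ques}

We answer Question \ref{Q2} completely, with no regularity assumption on $\kappa:(0,\infty)\to[0,1)$. Define
\begin{equation}\label{omega}
\omega(t)=\omega_\kappa(t):=\inf_{s>0}\frac{s+t}{1-\kappa(s)},\qquad t>0.
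\end{equation}
The function $\omega$ is concave, hence continuous. It is nondecreasing, $\omega(t)\ge t$, and $\omega(t)/t$ is nonincreasing. We prove that \emph{all mappings in Question \ref{Q2} have fixed points if and only if}
\begin{equation}\label{crit}
\int_0^1\frac{\omega(t)}{t}\,dt<\infty .
\end{equation}

Sufficiency is shown in Section 2. It includes functions $\kappa$ for which Question \ref{Q1} has a negative answer, so convexity of the values does change the problem. Necessity is shown in Section 3, by a construction that works in $c_0$, in $\ell_1$ and in a renorming of any nonreflexive space. In particular, Reich's problem has a negative answer even when the domain and all the values are convex.

\section{A fixed point theorem}

Throughout this section, $\Delta(x):=\dist(x,T(x))$. Passing from a nonexpansive mapping $T$ to the contraction $\lambda u+(1-\lambda)T$ is a classical device (see, e.g., \cite{M68}). In the next lemma we take $u$ from a value of $T$. Convexity then lets us use the contractivity of $T$ at distances much larger than $\Delta(x)$.

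\begin{lemma}\label{step}
Let $C$ be a closed convex subset of a Banach space, and let $T:C\to CBC(C)$ satisfy $H(T(x),T(y))\le\|x-y\|$ for all $x,y\in C$. Suppose that $L>0$ and $q\in(0,1)$ are such that
\begin{equation}\label{qL}
H(T(x),T(y))\le qL\quad\text{whenever }\|x-y\|\le L.
\end{equation}
If $\Delta(x)<\delta\le L$, then there is $y\in C$ with $\|y-x\|\le L$ and $\Delta(y)<q\delta$.
\end{lemma}

\begin{proof}
Choose $u\in T(x)$ and $\delta_0$ with $\|u-x\|<\delta_0<\delta$. Put $\lambda=\delta_0/L\in(0,1)$ and
$$S(y)=\lambda u+(1-\lambda)T(y),\qquad y\in C.$$
Then $S:C\to CB(C)$ is a contraction with constant $1-\lambda$, and $u\in S(x)$. By Theorem \ref{Nadler}, $S$ has a fixed point $y$ with $\|y-x\|<\delta_0/\lambda=L$.

Write $y=\lambda u+(1-\lambda)v$ with $v\in T(y)$. For each $w\in T(y)$, the point $\lambda w+(1-\lambda)v$ lies in the convex set $T(y)$, and its distance from $y$ is $\lambda\|w-u\|$. Hence
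$$\Delta(y)\le\lambda\dist(u,T(y))\le\lambda H(T(x),T(y))\le\lambda qL=q\delta_0<q\delta.\qedhere$$
\end{proof}

\begin{theorem}\label{pos}
Let $C$ be a nonempty closed convex subset of a Banach space, and let $T:C\to CBC(C)$ satisfy \eqref{RC}. If \eqref{crit} holds, then $T$ has a fixed point. Moreover,
$$\dist(x,\Fix(T))\le14\int_0^{\Delta(x)}\frac{\omega(t)}t\,dt\quad\text{for all }x\in C.$$
\end{theorem}

\begin{proof}
We first show that if $\Delta(x)<\delta$, then there is $x'\in C$ with
\begin{equation}\label{half}
\Delta(x')<\delta/2\quad\text{and}\quad\|x'-x\|\le7\omega(\delta).
\end{equation}
By \eqref{omega}, we can choose $s>0$ such that $a:=1-\kappa(s)\in(0,1]$ satisfies $(s+\delta)/a\le\frac76\omega(\delta)$. Put $L=2(s+\delta)$ and $q=1-a/2\ge1/2$.

To check \eqref{qL}, let $y,z\in C$ and $r=\|y-z\|\le L$. If $r<s$, then $H(T(y),T(z))\le r\le L/2\le qL$. If $r\ge s$, divide the segment $[y,z]$ into $\lfloor r/s\rfloor\ge r/(2s)$ pieces of length $s$ and at most one shorter piece. Applying \eqref{RC} to each piece gives
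$$H(T(y),T(z))\le r-\lfloor r/s\rfloor as\le qr\le qL.$$
Now apply Lemma \ref{step} $m$ times, where $m=\lceil2/a\rceil\le3/a$. Since $q^m\le e^{-1}<1/2$ and $mL\le6(s+\delta)/a\le7\omega(\delta)$, we obtain \eqref{half}.

Fix $x_0\in C$ and $\delta>\Delta(x_0)$, and set $\delta_n=2^{-n}\delta$. By \eqref{half}, there are $x_n\in C$ with $\Delta(x_n)<\delta_n$ and $\|x_{n+1}-x_n\|\le7\omega(\delta_n)$. As $\omega(t)/t$ is nonincreasing,
$$\sum_{n\ge0}\|x_{n+1}-x_n\|\le14\sum_{n\ge0}\int_{\delta_{n+1}}^{\delta_n}\frac{\omega(t)}t\,dt=14\int_0^\delta\frac{\omega(t)}t\,dt<\infty.$$
Thus $x_n$ converges to some $x^*\in C$. The function $\Delta$ is continuous and $T(x^*)$ is closed, so $x^*\in T(x^*)$. Letting $\delta\downarrow\Delta(x_0)$ yields the estimate.
\end{proof}

\begin{remark}\label{gap}
Theorem \ref{pos} is false without convexity of the values. Let $s_0=\infty$, $s_1=1/4$ and $s_{n+1}=s_n^4$, and define $\kappa=1-\sqrt{s_n}$ on $[s_n,s_{n-1})$ for $n\ge1$. This function is nonincreasing, so it is admissible in Question \ref{Q1}. Since $\omega\le2\sqrt{s_n}$ on $(0,s_n]$,
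$$\int_0^{1/4}\frac{\omega(t)}t\,dt\le6\sum_{n\ge1}\sqrt{s_n}\log\frac1{s_n}<\infty.$$
On the other hand, take $\alpha_n=s_n/2$ in \eqref{Ng}. The proof of \cite[Theorem 2.1]{Ng26} applies to any null sequence in $(0,1/2]$. It gives a fixed-point free mapping $T:B\to CB(B)$ with
$$H(T(x),T(y))\le\sup_n\min\{(1-\alpha_n)r,\alpha_n\},\qquad r=\|x-y\|.$$
If $r<s_n$, then $\kappa(r)\ge1-s_n^2\ge1-\alpha_n$. If $r\ge s_n$, then $\kappa(r)r\ge\alpha_n$. Hence this mapping satisfies \eqref{RC}.
\end{remark}

Even without convexity or \eqref{crit}, an arbitrarily small compact set can take the place of a fixed point. The proof is a shadowing argument.

\begin{proposition}\label{compact}
Let $(X,d)$ be a nonempty complete metric space. Let $T:X\to CB(X)$ satisfy $H(T(x),T(y))\le\varphi(d(x,y))$, where $\varphi$ is nondecreasing and right continuous and $\varphi(t)<t$ for $t>0$. For each $\varepsilon>0$ there is a nonempty compact set $K$ with $\diam K\le\varepsilon$ such that $T(x)\cap K\ne\emptyset$ for all $x\in K$.
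\end{proposition}

\begin{proof}
Put $\chi(t)=(t+\varphi(t))/2$. By right continuity, the iterates $\chi^n(t)$ decrease to $0$. If $t>0$, $d(x,y)\le t$ and $u\in T(x)$, then some $v\in T(y)$ satisfies $d(u,v)\le\chi(t)$. Repeated use of this fact gives $\inf\Delta=0$.

Call a periodic sequence $(x_i)_{i\ge0}$ a \emph{$\delta$-cycle} if $\dist(x_{i+1},T(x_i))<\delta$ for all $i$. We claim that every $(r-\chi(r))$-cycle $(x_i)$ lies within uniform distance $2r$ of a $\delta$-cycle, for any given $\delta>0$.

Indeed, starting from $y_0=x_0$, we can choose $y_{i+1}\in T(y_i)$ so that $d(y_i,x_i)\le r$ for all $i$. Let $N$ be a multiple of the period with $\chi^N(r)<\delta$, and put $z_0=y_N$. Then $d(z_0,y_0)=d(y_N,x_N)\le r$. So we can choose $z_{i+1}\in T(z_i)$ with $d(z_i,y_i)\le\chi^i(r)$ for all $i$. In particular $d(z_N,z_0)<\delta$, and the periodic repetition of $z_0,\dots,z_{N-1}$ proves the claim.

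Let $r_j=2^{-j-2}\varepsilon$ for $j\ge1$. Start with a constant $(r_1-\chi(r_1))$-cycle and apply the claim successively to get $(r_j-\chi(r_j))$-cycles. These converge uniformly to a sequence $(x_i)$ with $x_{i+1}\in T(x_i)$, contained in a closed ball of radius $\varepsilon/2$. Its range is totally bounded, since each cycle has finite range. Let $K$ be the closure of this range. If $x_{i_k}\to x$, then every cluster point of $(x_{i_k+1})$ belongs to $T(x)\cap K$.
\end{proof}

\section{A counterexample}

The construction rests on three lemmas. Call a sequence $(e_n)_{n\ge1}$ in a Banach space $X$ a \emph{staircase} if $\|e_m-e_n\|\le1$ for all $m,n$, and there are affine $1$-Lipschitz functions $g_n:X\to\mathbb R$ with
$$g_n(e_m)=1\ \text{ if }n\le m,\qquad g_n(e_m)=0\ \text{ if }n>m.$$

\begin{lemma}\label{stair}
The spaces $c_0$ and $\ell_1$ contain staircases. So does every nonreflexive Banach space under a suitable equivalent norm.
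\end{lemma}

\begin{proof}
In $c_0$, let $e_n$ be the sum of the first $n$ unit vectors and let $g_n$ be the $n$th coordinate. In $\ell_1$, let $e_n$ be one half of the $n$th unit vector and let $g_n(x)=\frac12+\sum_{i\ge n}x_i-\sum_{i<n}x_i$.

Let $X$ be nonreflexive, with closed unit ball $B_X$. By a theorem of James \cite{J64}, there are $e_m\in B_X$ and $f_n\in B_{X^*}$ such that $f_n(e_m)=1/2$ for $n\le m$ and $f_n(e_m)=0$ for $n>m$. The symmetric set
$$B'=\cco\big(\tfrac12B_X\cup\{e_m-e_n:m,n\ge1\}\big)$$
lies between $\frac12B_X$ and $2B_X$, so it is the unit ball of an equivalent norm. The functionals $g_n=2f_n$ satisfy $|g_n|\le1$ on $B'$, as required.
\end{proof}

From now on, $(e_n)$ is a staircase and $C=\cco\{e_n:n\ge1\}$, so that $\diam C\le1$. For $x\in C$ we write $x_n:=g_n(x)$; thus $|x_n-y_n|\le\|x-y\|$. Let
$$D=\{(\xi_n):\ 1=\xi_1\ge\xi_2\ge\cdots,\ \xi_n\to0\}.$$

\begin{lemma}\label{lift}
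The mapping $x\mapsto(x_n)$ is an affine bijection of $C$ onto $D$. Moreover, let $u,b\in C$ and $c>0$ satisfy $b_n\le u_n+c$ for all $n$. Then there is $v\in C$ with $\|v-u\|\le c$ and $v_n\ge b_n$ for all $n$.
\end{lemma}

\begin{proof}
For $\xi\in D$, the point $x=\sum_n(\xi_n-\xi_{n+1})e_n$ lies in $C$ and has $x_n=\xi_n$. Every finite convex combination of the $e_n$ has this form. Suppose that such combinations $x^k$ converge to $x$. Then $x^k_n\to x_n$ uniformly in $n$, so $(x_n)\in D$. The probability vectors $(x^k_n-x^k_{n+1})_n$ converge coordinatewise to the probability vector $(x_n-x_{n+1})_n$, and hence in $\ell_1$. Therefore $x=\sum_n(x_n-x_{n+1})e_n$, which proves the first assertion. We identify $C$ with $D$ accordingly.

For the second assertion we may assume $c\le1$. The formulas
\begin{gather*}
w_n=\frac{\max\{u_n-1+c,0\}}c,\qquad w'_n=\frac{\min\{b_n,c\}}c,\\
v_n=\min\{u_n,1-c\}+\min\{b_n,c\}
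\end{gather*}
define points $w,w',v\in C$ with $v+cw=u+cw'$. Hence $\|v-u\|=c\|w'-w\|\le c$. If $b_n\le c$, then clearly $v_n\ge b_n$. If $b_n>c$, then $v_n=\min\{u_n+c,1\}\ge b_n$.
\end{proof}

By a \emph{partition} we mean a countable family $\mathcal P$ of pairwise disjoint intervals $(\alpha,\beta]$, with $0<\beta-\alpha\le1$, whose union is $(0,\infty)$. Let $\varphi:(0,1]\to[0,1]$ satisfy $\varphi(s)\le s$, and let $\eta\ge0$. A continuous nonincreasing function $W:[0,\frac12]\to(0,\infty)$ is called an \emph{$\eta$-weight} for $\varphi$ if every partition $\mathcal P$ satisfies
\begin{equation}\label{weight}
\sum_{(\alpha,\beta]\in\mathcal P,\ \alpha<1/2}\min\{\varphi(\beta-\alpha),\tfrac12\}\,W(\alpha)\ \ge\ \int_0^{1/2}W(h)\,dh-\eta .
\end{equation}

\begin{lemma}\label{W}
Suppose that \eqref{crit} fails and that $\kappa\ge5/6$ on $(0,1]$. Let $\varphi(s)=\kappa(s)s$. For every $\eta>0$ there is an $\eta$-weight $W$ for $\varphi$ with $W(1/2)\ge1/\eta$.
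\end{lemma}

\begin{proof}
Put $\theta=\omega/12$. Since \eqref{crit} fails, the equation
$$\int_{t(h)}^{\eta^2}\frac{\theta(r)}r\,dr=\frac32-h$$
defines an increasing $C^1$ function $t:[0,\frac32]\to(0,\eta^2]$ with $t(\frac32)=\eta^2$. Its derivative $t'=t/\theta(t)$ is nondecreasing, so $t$ is convex. Let $W=t^{-1/2}$ on $[0,\frac32]$. Then $W(1/2)\ge1/\eta$.

Fix an interval $(\alpha,\beta]$ with $0\le\alpha<1/2$ and $L=\beta-\alpha\le1$. Write $\tau=t(\alpha)$ and $q=L/\theta(\tau)$. We claim that
\begin{equation}\label{key}
\varphi(L)W(\alpha)\ge\int_\alpha^\beta W(h)\,dh-\big(\sqrt{t(\beta)}-\sqrt{t(\alpha)}\big).
\end{equation}
By convexity,
\begin{equation}\label{tangent}
t(\alpha+s)\ge\tau\big(1+s/\theta(\tau)\big)\qquad(0\le s\le L).
\end{equation}
Integrating the resulting bound for $W$ gives
\begin{equation}\label{int}
\int_\alpha^\beta W(h)\,dh\le\frac{2L\,W(\alpha)}{1+\sqrt{1+q}}\le\Big(1-\frac{\min\{q,1\}}6\Big)L\,W(\alpha).
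\end{equation}
The last step holds because $1-2/(1+\sqrt{1+q})=q/(1+\sqrt{1+q})^2$ increases with $q$ and is at least $q/6$ when $q\le1$. Also, by \eqref{omega} and the hypothesis on $\kappa$,
\begin{equation}\label{kap}
1-\kappa(L)\le\min\Big\{\frac{L+\tau}{12\,\theta(\tau)},\ \frac16\Big\}.
\end{equation}

\textbf{\textit{Case 1.}} $q\ge1$ or $L\ge\tau$. Then \eqref{kap} gives $1-\kappa(L)\le\min\{q,1\}/6$, and \eqref{key} follows from \eqref{int}.

\textbf{\textit{Case 2.}} $q<1$ and $L<\tau$. Then \eqref{kap} gives $1-\kappa(L)\le\tau/(6\theta(\tau))$. Using \eqref{tangent} in the last step, we get
\begin{align*}
\int_\alpha^\beta W(h)\,dh-\varphi(L)W(\alpha)&\le(1-\kappa(L))L\,\tau^{-1/2}\le\frac q6\sqrt\tau\\
&\le\big(\sqrt{1+q}-1\big)\sqrt\tau\le\sqrt{t(\beta)}-\sqrt{t(\alpha)}.
\end{align*}
This proves \eqref{key}.

Since $W$ is decreasing, we also have $\frac12W(\alpha)\ge\int_\alpha^{\min\{\beta,1/2\}}W(h)\,dh$. Therefore
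$$\min\{\varphi(L),\tfrac12\}\,W(\alpha)\ge\int_\alpha^{\min\{\beta,1/2\}}W(h)\,dh-\big(\sqrt{t(\beta)}-\sqrt{t(\alpha)}\big).$$
The intervals of a partition that have $\alpha<1/2$ are disjoint, cover $(0,\frac12]$ and lie in $(0,\frac32]$. The increments of $\sqrt t$ over them add up to at most $\sqrt{t(3/2)}=\eta$. Summing over these intervals gives \eqref{weight}.
\end{proof}

We can now define the mapping. It is modelled on the classical fixed-point free shift $(x_1,x_2,\dots)\mapsto(1,x_1,x_2,\dots)$ of $D$.

\begin{theorem}\label{main}
Let $\varphi:(0,1]\to[0,1]$ satisfy $\varphi(s)\le s$. For a partition $\mathcal P$ and $h\in[0,1]$, put
$$G_{\mathcal P}(h)=\min\Big\{1,\ \sum_{(\alpha,\beta]\in\mathcal P,\ \alpha<h}\varphi(\beta-\alpha)\Big\}.$$
For $x\in C$, let $A(x)$ be the set of all $u\in C$ for which some partition $\mathcal P$ satisfies
\begin{equation}\label{defA}
u_{n+1}\ge G_{\mathcal P}(x_n)\quad\text{for all }n\ge1,
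\end{equation}
and define $T(x)=\cco A(x)$. Then $T$ has the following properties.
\begin{itemize}
\item[(i)] $T(x)\in CBC(C)$ for all $x\in C$.
\item[(ii)] $H(T(x),T(y))\le\varphi(\|x-y\|)$ for all distinct $x,y\in C$.
\item[(iii)] Let $\gamma(x)=\frac12-\max\{x_n:x_n<\frac12\}>0$. If $W$ is an $\eta$-weight for $\varphi$, then
$$\dist(x,T(x))\ge\frac{\gamma(x)W(1/2)-\eta}{W(0)}\quad\text{for all }x\in C.$$
\item[(iv)] If $\varphi(s)=\kappa(s)s$, where $\kappa\ge5/6$ on $(0,1]$ and \eqref{crit} fails, then $\Fix(T)=\emptyset$.
\end{itemize}
\end{theorem}

\begin{proof}
Each $G_{\mathcal P}$ is nondecreasing. Given a partition $\mathcal P$ and $\varepsilon,L\in(0,1]$, let $\mathcal Q=\mathcal Q(\mathcal P,\varepsilon,L)$ be the partition consisting of
\begin{itemize}
\item the intervals $(2^{-k}\varepsilon,2^{1-k}\varepsilon]$ for $k\ge1$,
\item the interval $(\varepsilon,\varepsilon+L]$,
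\item the translates by $\varepsilon+L$ of the members of $\mathcal P$.
\end{itemize}
As $\varphi(s)\le s$, we have $G_{\mathcal Q}(h)\le2h$ for $h\le\varepsilon$. Hence, for each $y\in C$, the sequence
\begin{equation}\label{b}
b=\big(1,G_{\mathcal Q}(y_1),G_{\mathcal Q}(y_2),\dots\big)
\end{equation}
lies in $D$ and defines a point of $A(y)$.

(i) We have just seen that $A(x)\ne\emptyset$. Its closed convex hull lies in the bounded closed convex set $C$.

(ii) Let $L=\|x-y\|\in(0,1]$, and let $u\in A(x)$ satisfy \eqref{defA} with a partition $\mathcal P$. Fix $\varepsilon\in(0,1]$, and let $\mathcal Q=\mathcal Q(\mathcal P,\varepsilon,L)$ and $b$ be as in \eqref{b}.

The first two groups of intervals of $\mathcal Q$ contribute at most $\varepsilon+\varphi(L)$ to the sum defining $G_{\mathcal Q}(y_n)$. The translate of $(\alpha,\beta]\in\mathcal P$ contributes only if $\alpha+\varepsilon+L<y_n$. Since $y_n\le x_n+L$, this forces $\alpha<x_n$. Consequently,
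$$b_{n+1}=G_{\mathcal Q}(y_n)\le\varepsilon+\varphi(L)+G_{\mathcal P}(x_n)\le\varepsilon+\varphi(L)+u_{n+1}.$$
Also $b_1=u_1=1$. By Lemma \ref{lift}, there is $v\in C$ with $\|v-u\|\le\varepsilon+\varphi(L)$ and $v_n\ge b_n$ for all $n$. The latter condition shows that $v\in A(y)$.

Letting $\varepsilon\to0$ gives $\dist(u,A(y))\le\varphi(L)$. By symmetry, $H(A(x),A(y))\le\varphi(L)$, and (ii) follows from \eqref{hull}.

(iii) Fix $x\in C$. For $h\in(0,\frac12]$, let $n(h)$ be the largest $n$ with $x_n\ge h$. Then $n(\cdot)$ is nonincreasing, and
\begin{equation}\label{nh}
x_{n(h)+1}<h\le x_{n(h)},\qquad x_{n(1/2)+1}=\tfrac12-\gamma(x).
\end{equation}
Let $\nu$ be the Borel measure on $(0,\frac12]$ with $\nu((h,\frac12])=W(h)$ for $0\le h<\frac12$. It has total mass $W(0)$ and an atom of mass $W(1/2)$ at $\frac12$. Define
$$\Lambda(z)=\int z_{n(h)+1}\,d\nu(h),\qquad z\in C.$$
The function $\Lambda$ is affine and $W(0)$-Lipschitz. We show that it separates $x$ from $T(x)$. By \eqref{nh} and Fubini's theorem,
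\begin{equation}\label{upper}
\begin{aligned}
\Lambda(x)&\le\int h\,d\nu(h)-\gamma(x)W(1/2)\\
&=\int_0^{1/2}W(h)\,dh-\gamma(x)W(1/2).
\end{aligned}
\end{equation}

Now let $u\in A(x)$ satisfy \eqref{defA} with a partition $\mathcal P$, and let $h\in(0,\frac12]$. Among the intervals of $\mathcal P$ with $\alpha<h$, one contains $h$ and the others lie in $(0,h)$. Hence the sum of $\min\{\varphi(\beta-\alpha),\frac12\}$ over these intervals is at most $\frac12+h\le1$. It follows that
$$u_{n(h)+1}\ge G_{\mathcal P}(x_{n(h)})\ge G_{\mathcal P}(h)\ge\sum_{(\alpha,\beta]\in\mathcal P,\ \alpha<h}\min\{\varphi(\beta-\alpha),\tfrac12\}.$$
Integrating with respect to $\nu$ and using \eqref{weight}, we obtain
\begin{equation}\label{lower}
\begin{aligned}
\Lambda(u)&\ge\sum_{(\alpha,\beta]\in\mathcal P,\ \alpha<1/2}\min\{\varphi(\beta-\alpha),\tfrac12\}\,W(\alpha)\\
&\ge\int_0^{1/2}W(h)\,dh-\eta.
\end{aligned}
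\end{equation}
The final bound does not depend on $\mathcal P$, and $\Lambda$ is affine and continuous. So this bound holds for every $u\in T(x)$. By \eqref{upper} and \eqref{lower},
$$W(0)\|u-x\|\ge\Lambda(u)-\Lambda(x)\ge\gamma(x)W(1/2)-\eta\quad\text{for all }u\in T(x).$$

(iv) Given $x\in C$, choose $\eta>0$ with $\eta^2<\gamma(x)$ and take $W$ from Lemma \ref{W}. Then $\gamma(x)W(1/2)\ge\gamma(x)/\eta>\eta$, so $\dist(x,T(x))>0$ by (iii).
\end{proof}

Together, Theorems \ref{pos} and \ref{main} give our main result, the answer to Question \ref{Q2}. Say that a Banach space $X$ has property $(R_\kappa)$ if, for every nonempty closed bounded convex set $E\subset X$, every $T:E\to CBC(E)$ satisfying \eqref{RC} has a fixed point.

\begin{theorem}\label{equiv}
For any function $\kappa:(0,\infty)\to[0,1)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle\int_0^1\inf_{s>0}\frac{s+t}{1-\kappa(s)}\,\frac{dt}t<\infty$.
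\item[(b)] Every Banach space has $(R_\kappa)$.
\item[(c)] $c_0$ has $(R_\kappa)$.
\item[(d)] $\ell_1$ has $(R_\kappa)$.
\item[(e)] Some nonreflexive Banach space has $(R_\kappa)$ in every equivalent norm.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{pos} shows that (a) implies (b), and (b) trivially implies (c), (d) and (e).

Suppose that (a) fails. The nonincreasing function $\omega(t)/t$ is then unbounded, so it tends to $\infty$ as $t\to0^+$. By \eqref{omega}, $1-\kappa(s)\le2s/\omega(s)\to0$ as $s\to0^+$. Choose $R\in(0,1]$ with $\kappa\ge5/6$ on $(0,R]$, and put $\tilde\kappa(s)=\kappa(Rs)$. Since $\omega_{\tilde\kappa}(t)=\omega_\kappa(Rt)/R$, condition \eqref{crit} fails for $\tilde\kappa$ as well.

In any space with a staircase, let $T$ be the mapping of Theorem \ref{main} for $\varphi(s)=\tilde\kappa(s)s$. Then
$$T_R(x)=R\,T(x/R),\qquad x\in RC,$$
maps $RC$ into $CBC(RC)$, satisfies \eqref{RC} and has no fixed point. By Lemma \ref{stair}, each of (c), (d) and (e) fails.
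\end{proof}

\begin{remark}
Suppose that both $\kappa(s)$ and $(1-\kappa(s))/s$ are nonincreasing. Treating $s\ge t$ and $s<t$ separately in \eqref{omega}, we find
$$\frac1{1-\kappa(t)}\le\frac{\omega(t)}t\le\frac2{1-\kappa(t)}.$$
For such $\kappa$, the sufficient condition of Az\'e and Corvellec is therefore necessary, even for convex values. For example, if $1-\kappa(s)=s\log^p(1/s)$ for small $s$, where $p\ge0$, and $\kappa$ is constant thereafter, then (a)--(e) hold exactly when $p>1$. Remark \ref{gap} shows that for general $\kappa$ the convex and nonconvex problems have different answers.
\end{remark}

In particular, convex values can be achieved with the same domain and the same contractive inequality as in \cite{Ng26}.

\begin{corollary}
Let $B$ be the closed unit ball of $c_0$. There is a mapping $F:B\to CBC(B)$ without fixed points such that
$$H(F(x),F(y))\le\frac{\|x-y\|}{1+\|x-y\|}\quad\text{for all }x,y\in B.$$
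\end{corollary}

\begin{proof}
For $\kappa(s)=1/(1+s)$ we have $\omega\ge1$, so \eqref{crit} fails. Take $T_R$ from the proof of Theorem \ref{equiv}, with the staircase of $c_0$ from Lemma \ref{stair}. Here $RC=\{x\in c_0:R=x_1\ge x_2\ge\cdots\}\subset B$. The formulas
$$\rho(x)_1=R,\qquad\rho(x)_n=\min\Big\{R,\ \sup_{i\ge n}|x_i|\Big\}\quad(n\ge2)$$
define a nonexpansive retraction $\rho$ of $B$ onto $RC$. As $s/(1+s)$ is increasing, $F=T_R\circ\rho$ satisfies the inequality. A fixed point of $F$ would lie in $RC$ and would thus be a fixed point of $T_R$.
\end{proof}

The construction also says something about strict contractions. If $E$ is closed, bounded and convex, then a contraction on $E$ whose values are compact, convex and meet $E$ has a fixed point (see \cite[Theorem 11.5]{D92}). Compactness cannot be dropped from that result.

\begin{corollary}
Every Banach space $X$ with a staircase contains a nonempty closed bounded convex set $E$ for which there is a contraction $S:E\to CBC(X)$ such that
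$$S(x)\cap E\ne\emptyset\quad\text{and}\quad\dist(x,S(x))\ge\tfrac1{100}\qquad\text{for all }x\in E.$$
\end{corollary}

\begin{proof}
Let $T$ be the mapping of Theorem \ref{main} for $\varphi(s)=(1-e^{-4s})/4$, and let $W(h)=e^{-4h}$. Since $\varphi\le1/4$ and $\varphi(\beta-\alpha)W(\alpha)=\int_\alpha^\beta W(h)\,dh$, the function $W$ is a $0$-weight.

Put $E=\{x\in C:x_2\le1/3\}$. On $E$ we have $\gamma\ge1/6$, so $\dist(x,T(x))\ge e^{-2}/6>1/50$ by Theorem \ref{main}(iii). If $\varepsilon=1/12$ and $L=1$, then $G_{\mathcal Q}(1)\le1/12+1/4=1/3$. The point \eqref{b}, with $y=x$, therefore lies in $T(x)\cap E$. Since $e_1\in E$ and $\diam C\le1$, the mapping $S(x)=\frac{99}{100}T(x)+\frac1{100}e_1$ has the stated properties.
\end{proof}

A staircase cannot exist in a reflexive space, since it has no weak cluster point. Our results therefore do not decide whether some reflexive space contains a convex-valued counterexample to Question \ref{Q1}.

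\end{document}
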